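\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf A short proof of the sharp interface limit of the stochastic Cahn-Hilliard equation with singular noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ba\v{n}as, Yang and Zhu that the planar Cahn-Hilliard equation with space-time white noise of strength $\eps^\sigma$ converges to the Mullins-Sekerka/Hele-Shaw problem. The error is controlled by one differential inequality, and the noise by Brownian scaling. The proof gives all of their estimates, lowers their condition $\sigma>\frac{107}{12}$ to $\sigma>\frac{15}{2}$, and also covers their divergence-type noise.
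\end{abstract}

\noindent{\bf Keywords}: stochastic Cahn-Hilliard equation, space-time white noise, sharp interface limit, spectral estimate.

\section{Introduction}

This paper concerns the Cahn-Hilliard equation on $\D=(0,1)^2$ perturbed by a small additive noise. In terms of the chemical potential $w^\eps$, it reads
\begin{equation}\label{sch}
\begin{aligned}
\dd u^\eps&=\Delta w^\eps\,\dd t+\eps^\sigma\,\dd W &&\text{in }\D_T:=(0,T)\times\D,\\
w^\eps&=-\eps\Delta u^\eps+\frac1\eps f(u^\eps) &&\text{in }\D_T,\\
\partial_nu^\eps&=\partial_nw^\eps=0 &&\text{on }(0,T)\times\partial\D.
\end{aligned}
\end{equation}
Here $f(u)=u^3-u$, the parameter $\eps\in(0,1)$ is the width of the layer between the phases $u^\eps\approx\pm1$, and $\dot W$ is space-time white noise with zero spatial mean.

Without noise, Alikakos, Bates and Chen \cite{ABC} showed that for well-prepared data the limit $\eps\to0$ is the Mullins-Sekerka/Hele-Shaw problem
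\begin{equation}\label{ms}
\left\{
\begin{aligned}
&\Delta v=0\ \text{ in }\D\setminus\Gamma_t,\qquad \partial_nv=0\ \text{ on }\partial\D,\\
&v=\lambda H,\qquad \mathcal V=\tfrac12(\partial_{n_\Gamma}v^+-\partial_{n_\Gamma}v^-)\ \text{ on }\Gamma_t.
\end{aligned}\right.
\end{equation}
The closed curve $\Gamma_t\subset\D$ has curvature $H$, normal $n_\Gamma$ and normal velocity $\mathcal V$. The functions $v^\pm$ are the restrictions of $v$ to its exterior $\D_t^+$ and interior $\D_t^-$, and $\lambda$ is a constant determined by $f$. From a smooth solution of \eqref{ms} they construct a pair $(u_A^\eps,w_A^\eps)$ with Neumann boundary conditions such that
\begin{equation}\label{approx}
\partial_tu_A^\eps=\Delta w_A^\eps,\qquad
w_A^\eps=-\eps\Delta u_A^\eps+\frac1\eps f(u_A^\eps)+r_A^\eps,
\end{equation}
where $r_A^\eps$ is as small as a prescribed power of $\eps$.

The main theorem of Ba\v{n}as, Yang and Zhu \cite[Theorem 4.3]{BYZ} bounds $u^\eps-u_A^\eps$ and $w^\eps-w_A^\eps$ with high probability when $\sigma>\frac{107}{12}$. Our purpose is to prove it more simply. We start, as they do, by subtracting the stochastic convolution $Z^\eps$ and estimating $Y^\eps=u^\eps-u_A^\eps-Z^\eps$ in $H^{-1}$. The two main steps are then done differently.

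The first step is the estimate of $Y^\eps$. In \cite{BYZ} the process is stopped when $\int_0^t\|Y^\eps\|_{L^3}^3\,\dd s$ reaches $\eps^\gamma$. The energy estimate is carried out twice, once with the spectral estimate and once with a bound on the measure of the interfacial region. The two results are interpolated, and a system of inequalities for the exponents is solved to remove the stopping time. We observe instead that the cubic term is at most a multiple of $\eps^{-1}\|Y^\eps\|_{H^{-1}}\|Y^\eps\|_{H^1}^2$, so at each time it only changes the coefficient of the dissipation. If $|Z^\eps|\le\eta$, then $y=\|Y^\eps\|_{H^{-1}}^2$ satisfies
\[
y'+\big(\eps^4-C\eps^{-1}\sqrt y\,\big)\|Y^\eps\|_{H^1}^2\le C\big(y+\eps^{-4}\eta^2\big),\qquad y(0)=0.
\]
For $\eta\ll\eps^7$, Gronwall's lemma keeps the bracket positive, and all the error bounds follow at once.

The second step is the estimate of $Z^\eps$. In \cite{BYZ} it is bounded by almost $\eps^{\sigma-1/4}$ through the factorization method and pointwise bounds on the kernel of $e^{-t\Delta^2}$. The inequality above leaves enough room for the cruder order $\eps^{\sigma-1/2}$. This order follows by rescaling time, which turns $Z^\eps$ into a multiple of a Gaussian field whose law does not depend on $\eps$.

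Section \ref{s2} discusses earlier work and the origin of the tools we use. Section \ref{s3} fixes the notation and recalls the approximate solution. The theorem is stated and proved in Section \ref{s4}. Section \ref{s5} shows that the same proof gives the result of \cite{BYZ} for divergence-type noise.

\section{Overview of existing results}\label{s2}

The deterministic theory in \cite{ABC} rests on the spectral estimate of Alikakos and Fusco \cite{AF} and Chen \cite{Chen}. Antonopoulou, Bl\"omker and Karali \cite{ABK} extended the convergence result to small noise that is regular enough for It\^o's formula in $H^{-1}$, a condition which white noise in the plane just fails. They control the nonlinearity by a stopping time for a space-time $L^p$ norm of the error. This device is taken up in \cite{BYZ} and, for numerical schemes, in \cite{ABNP,BMnum}. For more regular noise of larger strength, Yang and Zhu \cite{YZ} prove convergence to a weak formulation of the limit.

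The closest later work is that of Ba\v{n}as and Mukam \cite{BM}, who treat white noise in dimensions two and three and obtain bounds in $L^4$ and in fractional Sobolev norms. Their proof keeps the $L^3$ stopping time and the bound of order almost $\eps^{\sigma-1/4}$ on $Z^\eps$, and adds a further interpolation inequality. We do not address their extensions.

Our individual tools are known. The subtraction of $Z^\eps$ comes from Da Prato and Debussche \cite{DPD}. Applying the spectral estimate with weight $1-\eps^3$, so that a dissipation of order $\eps^4$ remains, is a device of Feng and Prohl \cite{FP}, and the same dissipation appears in \cite{BM}. The $L^3$ interpolation inequality is the one used in \cite{BYZ}. Absorbing a superquadratic term while a weak norm is small is the classical small-data argument for parabolic equations. Related continuation arguments occur in the numerical analysis of phase field models \cite{KNS,BaMu}. What we add is the observation that, combined in this way, these tools make the $L^3$ bootstrap, the second energy estimate, the thin interface bound and the kernel estimates unnecessary.

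We import three results on the Cahn-Hilliard equation: the existence of $u_A^\eps$, its spectral estimate, and the well-posedness of \eqref{sch}. All three are also imported in \cite{BYZ}. No estimate proved in \cite{BYZ} is used.

\section{Notations and preliminaries}\label{s3}

We fix a smooth solution of \eqref{ms} on $[0,T]$. The notation $a\lesssim b$ means $a\le Cb$ with a deterministic constant $C$ that does not depend on $\eps$ or on the parameters $\delta,\kappa,h$ introduced below. The supremum norm on $\D_T$ is written $\|\cdot\|_\infty$, and $\langle g_1,g_2\rangle=\int_\D g_1g_2\,\dd x$.

Throughout, $\Delta$ is the Neumann Laplacian. The normalized eigenfunctions of $-\Delta$ are $e_k(x)=c_k\cos(\pi k_1x_1)\cos(\pi k_2x_2)$, $k\in\mathbb N_0^2$, with eigenvalues $\lambda_k=\pi^2|k|^2$. Thus
\begin{equation}\label{eig}
|e_k|\le2,\qquad |\nabla e_k|\le2\lambda_k^{1/2},\qquad \sum_{k\ne0}\lambda_k^{-3/2}<\infty.
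\end{equation}
The space $H^\alpha$ carries the norm $\|g\|_{H^\alpha}^2=\langle g,e_0\rangle^2+\sum_{k\ne0}\lambda_k^\alpha\langle g,e_k\rangle^2$. By \eqref{eig}, $\|g\|_{H^{-2}}\lesssim\|g\|_{L^1}$. If $g\in H^1$ has mean zero, then $\|g\|_{H^1}=\|\nabla g\|_{L^2}$ and
\begin{equation}\label{interp}
\|g\|_{L^2}^2\le\|g\|_{H^{-1}}\|g\|_{H^1},\qquad
\|g\|_{L^3}^3\le C_S\|g\|_{H^{-1}}\|g\|_{H^1}^2.
\end{equation}
Both follow from H\"older's inequality for the Fourier coefficients, the second after the Sobolev embedding $H^{1/3}\subset L^3$. We set
\[
\mathcal X:=C([0,T];H^{-1})\cap L^2(0,T;H^1)\cap L^4(\D_T).
\]
Evolution equations are understood weakly, that is, tested against each $e_k$.

We take the next theorem, and Proposition \ref{spec} below, in the form adopted for the square in \cite{BYZ,BM}.

\begin{theorem}[{\cite[Theorems 2.1 and 4.12]{ABC}}]\label{abc}
For every $K>0$ and all small $\eps$ there is a classical solution $(u_A^\eps,w_A^\eps)$ of \eqref{approx} with
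\begin{equation}\label{uA}
\|u_A^\eps\|_\infty\lesssim1,\qquad \|r_A^\eps\|_\infty\lesssim\eps^{K-2}.
\end{equation}
As $\eps\to0$, $w_A^\eps\to v$ uniformly and $u_A^\eps(t,x)\to\pm1$ for $x\in\D_t^\pm$.
\end{theorem}

We also use Kolmogorov's criterion \cite[Theorem I.2.1 and its proof]{RY}. Let $X$ be a random field on a box in $\mathbb R^3$ with $\E|X_a-X_b|^p\le A|a-b|^\beta$ for some $p\ge1$ and $\beta>3$. Then $X$ has a continuous version, and $\E\sup_{a,b}|X_a-X_b|^p\le CA$, where $C$ depends only on $p$, $\beta$ and the box.

\section{The sharp interface limit for space-time white noise}\label{s4}

Let $W=\sum_{k\ne0}\beta_ke_k$ with independent Brownian motions $\beta_k$, and put
\[
Z^\eps(t):=\eps^\sigma\int_0^te^{-\eps(t-s)\Delta^2}\,\dd W_s.
\]

\begin{theorem}[{\cite[Theorem 2.1]{DPD}; see also \cite[Theorem 3.1 and its proof]{BM}}]\label{exist}
For each initial value in $H^{-1}$, equation \eqref{sch} has a unique solution $u^\eps$. Almost surely $\hat u=u^\eps-Z^\eps$ belongs to $\mathcal X$ and solves $\partial_t\hat u=\Delta\big(-\eps\Delta\hat u+\eps^{-1}f(u^\eps)\big)$.
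\end{theorem}

\begin{proposition}[{\cite[Proposition 3.1]{ABC}}]\label{spec}
There is $C_0\ge0$ such that, for all small $\eps$, all $t\in[0,T]$ and all $g\in H^1$ of mean zero,
\[
Q_t(g):=\eps\|g\|_{H^1}^2+\frac1\eps\big\langle f'(u_A^\eps(t))g,g\big\rangle\ge-C_0\|g\|_{H^{-1}}^2.
\]
\end{proposition}

Part (ii) of the following theorem is \cite[Theorem 4.3]{BYZ}. Part (i) is the stronger statement that our proof gives directly.

\begin{theorem}[\textbf{Main Theorem}]\label{main}
Let $u_A^\eps$ be given by Theorem \ref{abc} with $K\ge\sigma+1$. Let $u^\eps$ solve \eqref{sch} with $u^\eps(0)=u_A^\eps(0)$, let $R^\eps:=u^\eps-u_A^\eps$, and let $\delta>0$.
\begin{enumerate}
\item[\rm(i)] Suppose that $\kappa:=\sigma-\frac12-\delta>7$. For every $p\ge1$ there is $C_{\delta,p}$ such that, with probability at least $1-C_{\delta,p}\,\eps^{p\delta}$,
\begin{equation}\label{bounds}
\begin{gathered}
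\|R^\eps\|_{L^3(\D_T)}\lesssim\eps^{\kappa-\frac{10}3},\qquad
\|R^\eps\|_{L^\infty(0,T;H^{-1})}\lesssim\eps^{\kappa-2},\\
\|w^\eps-w_A^\eps\|_{L^1(0,T;H^{-2})}\lesssim\eps^{\kappa-\frac{13}3}.
\end{gathered}
\end{equation}
\item[\rm(ii)] Suppose that $\gamma>13$ and $\sigma^*:=\sigma-\frac14>\frac\gamma3+\frac{13}3+2\delta$. There is $C_\delta$ such that, with probability at least $1-C_\delta\eps^\delta$,
\[
\begin{gathered}
\|R^\eps\|_{L^3(\D_T)}\lesssim\eps^{\frac\gamma3},\qquad
\|R^\eps\|_{L^\infty(0,T;H^{-1})}^2\lesssim\eps^{\gamma-1}+\eps^{\sigma^*-1-2\delta+\frac\gamma3},\\
\|w^\eps-w_A^\eps\|_{L^1(0,T;H^{-2})}^2\lesssim\eps^{\frac\gamma3-1}.
\end{gathered}
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\sigma>\frac{15}2$, and let $\sum_n\eps_n^q<\infty$ for some $q>0$. Then almost surely $u^{\eps_n}\to1-2\chi_{\D_t^-}$ in $L^3(\D_T)$ and $w^{\eps_n}\to v$ in $L^1(0,T;H^{-2})$.
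\end{corollary}

\begin{proof}
Choose $\delta<\sigma-\frac{15}2$ and $p\ge1$ with $p\delta\ge q$. By the Borel-Cantelli lemma, almost surely \eqref{bounds} holds for all large $n$. The pair $(u_A^\eps,w_A^\eps)$ has the stated limit by Theorem \ref{abc} and dominated convergence.
\end{proof}

\subsection{The proof of the Main Theorem}\label{s41}

We drop the superscript $\eps$ and write $\eta:=\eps^\kappa\le1$.

\subsubsection{The equation for the error}

Let $Y:=R-Z$ and
\[
G:=f(u)-f(u_A)-\eps r_A=f'(u_A)R+3u_AR^2+R^3-\eps r_A.
\]
Then $w-w_A=-\eps\Delta R+\eps^{-1}G$. By Theorem \ref{exist} and \eqref{approx}, $Y\in\mathcal X$ and
\begin{equation}\label{Yeq}
\partial_tY=\Delta\big(-\eps\Delta Y+\eps^{-1}G\big),\qquad Y(0)=0.
\end{equation}
Consider the event $\Omega_\eps:=\{\|Z\|_\infty\le\eta\}$. Since the cube is increasing and $Y=R-Z$, on this event
\[
R^3Y\ge Z^3Y\ge-\eta|Y|,\qquad R^2|Y|\le2|Y|^3+2\eta|Y|.
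\]
Also $|f'(u_A)Z|+\eps|r_A|\lesssim\eta$, by \eqref{uA} and $K-1\ge\kappa$. Hence there is a constant $1\le L\lesssim1$ such that on $\Omega_\eps$, pointwise in $\D_T$,
\begin{align}
GY&\ge f'(u_A)Y^2-L|Y|^3-L\eta|Y|,\label{G1}\\
|G|&\le L\big(\eta+|R|+|R|^3\big).\label{G2}
\end{align}
In particular $G\in L^{4/3}(\D_T)$. Nothing else about $G$ will be used.

\subsubsection{Estimate for $Z$}

\begin{lemma}\label{noise}
For every $p\ge1$ we have $\E\|Z\|_\infty^p\le C_p\,\eps^{p(\sigma-\frac12)}$.
\end{lemma}

\begin{proof}
Let $\zeta(t)=\int_0^te^{-(t-s)\Delta^2}\dd W_s$, which does not involve $\eps$. The process $s\mapsto\eps^{1/2}W_{s/\eps}$ has the law of $W$, so $Z$ has the law of $t\mapsto\eps^{\sigma-1/2}\zeta(\eps t)$. As $\eps T\le T$, it suffices to show that $\E\|\zeta\|_\infty^p<\infty$ for large $p$.

This is standard. We have $\zeta=\sum_{k\ne0}\zeta_ke_k$ with independent Ornstein-Uhlenbeck processes $\zeta_k$, and by It\^o's isometry
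\[
\E\,\zeta_k(t)^2\le\lambda_k^{-2},\qquad
\E|\zeta_k(t)-\zeta_k(s)|^2\le\lambda_k^{-2}\big(1-e^{-\lambda_k^2|t-s|}\big)\le\lambda_k^{-3/2}|t-s|^{1/4}.
\]
By \eqref{eig}, $|e_k(x)-e_k(x')|^2\le8\lambda_k^{1/2}|x-x'|$, and summing over $k$ gives
\[
\E|\zeta(t,x)-\zeta(s,x')|^2\lesssim|t-s|^{1/4}+|x-x'|.
\]
The field $\zeta$ is centred Gaussian and vanishes at $t=0$. Kolmogorov's criterion with $p>24$ and $\beta=p/8$ finishes the proof.
\end{proof}

\subsubsection{Estimate for $Y$ on $[0,T]$}

The next lemma is deterministic.

\begin{lemma}\label{stab}
Let $\kappa>7$ and $\eta=\eps^\kappa$. Let $Y\in\mathcal X$ and $G\in L^{4/3}(\D_T)$ satisfy \eqref{Yeq} and \eqref{G1}. If $\eps\le\eps_0(\kappa,L,C_0,T)$, then
\[
\|Y\|_{L^\infty(0,T;H^{-1})}\lesssim\eps^{\kappa-2},\qquad \|Y\|_{L^3(\D_T)}\lesssim\eps^{\kappa-\frac{10}3}.
\]
\end{lemma}

\begin{proof}
By \eqref{Yeq}, $Y$ has mean zero. Put $y:=\|Y\|_{H^{-1}}^2$. Testing \eqref{Yeq} with $(-\Delta)^{-1}Y$ and using \eqref{G1} gives, for almost every $t$,
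\begin{equation}\label{energy}
\frac12y'=-\eps\|Y\|_{H^1}^2-\frac1\eps\langle G,Y\rangle
\le-Q_t(Y)+\frac L\eps\|Y\|_{L^3}^3+\frac{L\eta}\eps\|Y\|_{L^2}.
\end{equation}
(To justify the identity, test with $(-\Delta)^{-1}e^{s\Delta}Y$, integrate in time and let $s\downarrow0$. Then $e^{s\Delta}Y\to Y$ in $L^2(0,T;H^1)\cap L^4(\D_T)$. This also shows that $y$ is absolutely continuous.)

Write $Q_t=\eps^3Q_t+(1-\eps^3)Q_t$. Use $f'\ge-1$ in the first part and Proposition \ref{spec} in the second. This gives the first line below, and the other two follow from Young's inequality and \eqref{interp}:
\begin{align*}
-Q_t(Y)&\le-\eps^4\|Y\|_{H^1}^2+\eps^2\|Y\|_{L^2}^2+C_0y,\\
L\eta\eps^{-1}\|Y\|_{L^2}&\le\eps^2\|Y\|_{L^2}^2+\tfrac14L^2\eps^{2\kappa-4},\\
2\eps^2\|Y\|_{L^2}^2&\le\tfrac12\eps^4\|Y\|_{H^1}^2+2y.
\end{align*}
Insert these into \eqref{energy}, together with $\|Y\|_{L^3}^3\le C_S\sqrt y\,\|Y\|_{H^1}^2$. With $C_1:=2C_0+4+L^2$ we obtain
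\begin{equation}\label{key}
y'+\big(\eps^4-2LC_S\,\eps^{-1}\sqrt y\,\big)\|Y\|_{H^1}^2\le C_1\big(y+\eps^{2\kappa-4}\big).
\end{equation}

The bracket on the left is at least $\frac12\eps^4$ when $y\le b:=\eps^{10}/(4LC_S)^2$. The absolutely continuous function $\phi:=\min(y,b)$ therefore satisfies
\[
\phi'\le C_1\big(\phi+\eps^{2\kappa-4}\big)\quad\text{a.e. on }[0,T],\qquad\phi(0)=0.
\]
Indeed, this follows from \eqref{key} on $\{y<b\}$, and $\phi'=0$ almost everywhere on $\{y\ge b\}$. Gronwall's lemma gives $\phi\le e^{C_1T}\eps^{2\kappa-4}$. For small $\eps$ this is less than $b$, because $2\kappa-4>10$. Hence $y=\phi\lesssim\eps^{2\kappa-4}$ on $[0,T]$, which is the first claim.

Integrating \eqref{key} now gives $\int_0^T\|Y\|_{H^1}^2\,\dd t\lesssim\eps^{2\kappa-8}$. By \eqref{interp},
\[
\|Y\|_{L^3(\D_T)}^3\lesssim\eps^{\kappa-2}\,\eps^{2\kappa-8}=\eps^{3\kappa-10}.\qedhere
\]
\end{proof}

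\subsubsection{Final step: the three error bounds}

By Lemma \ref{noise} and Markov's inequality, $\mathbb P[\Omega_\eps]\ge1-C_p\eps^{p\delta}$. We may assume $\eps\le\eps_0$, since for larger $\eps$ the claim is empty once $C_{\delta,p}\ge\eps_0^{-p\delta}$. On $\Omega_\eps$, Lemma \ref{stab} and $|R-Y|\le\eps^\kappa$ give the first two bounds in \eqref{bounds}. For the third, we use $\|\Delta R\|_{H^{-2}}\le\|R\|_{L^2}$, the embedding $L^1\subset H^{-2}$ and \eqref{G2}:
\begin{align*}
\|w-w_A\|_{L^1(0,T;H^{-2})}&\lesssim\eps\|R\|_{L^2(\D_T)}+\eps^{-1}\|G\|_{L^1(\D_T)}\\
&\lesssim\eps^{-1}\big(\eta+\|R\|_{L^3(\D_T)}+\|R\|_{L^3(\D_T)}^3\big)\lesssim\eps^{\kappa-\frac{13}3}.
\end{align*}
This proves (i).

Under the hypotheses of (ii) we have $\kappa=\sigma^*-\frac14-\delta>\frac\gamma3+4>7$. Consequently
\[
\kappa-\tfrac{10}3>\tfrac\gamma3,\qquad
2(\kappa-2)>\kappa+\tfrac\gamma3>\sigma^*-1-2\delta+\tfrac\gamma3,\qquad
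2\big(\kappa-\tfrac{13}3\big)>\tfrac\gamma3-1.
\]
So (ii) follows from (i) with $p=1$. \qed

\section{Sharp interface limit for the divergence-type noise}\label{s5}

Now let $\mathbf W$ be a cylindrical Wiener process on $L^2(\D;\mathbb R^2)$ or on its mean-zero subspace, and let $\rho_h=h^{-2}\rho(\cdot/h)$ be a standard mollifier. For a function $\psi$ on $\D$, let $\bar\psi$ be its extension that is even and $2$-periodic in each variable. The mollified divergence $\mathcal W^h$ of $\mathbf W$ is defined by
\[
\langle\mathcal W^h_t,\psi\rangle:=-\langle\mathbf W_t,\nabla\rho_h*\bar\psi\rangle_{L^2(\D;\mathbb R^2)}.
\]
Put $Z^{\eps,h}(t):=\eps^\sigma\int_0^te^{-\eps(t-s)\Delta^2}\dd\mathcal W^h_s$ and $c^{\eps,h}(t,x):=\E\,Z^{\eps,h}(t,x)^2$. The renormalized equation studied in \cite[Section 5]{BYZ} is
\begin{equation}\label{ren}
\begin{aligned}
\dd u^{\eps,h}&=\Delta w^{\eps,h}\,\dd t+\eps^\sigma\,\dd\mathcal W^h,\\
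w^{\eps,h}&=-\eps\Delta u^{\eps,h}+\frac1\eps\big(f(u^{\eps,h})-3c^{\eps,h}u^{\eps,h}\big).
\end{aligned}
\end{equation}
We refer to that paper for its well-posedness. Our estimate holds for any solution with $u^{\eps,h}-Z^{\eps,h}\in\mathcal X$ almost surely.

\begin{theorem}\label{div}
Let $\theta,\delta>0$, $\eps^\theta\lesssim h^2$, $K\ge\sigma+1$ and $\kappa:=\sigma-\frac12-\frac\theta2-\delta>7$. Let $u^{\eps,h}$ be such a solution of \eqref{ren} with $u^{\eps,h}(0)=u_A^\eps(0)$. Then for every $p\ge1$ the differences $u^{\eps,h}-u_A^\eps$ and $w^{\eps,h}-w_A^\eps$ satisfy \eqref{bounds} with probability at least $1-C_{\delta,p}\,\eps^{p\delta}$.
\end{theorem}

\begin{proof}
We again drop the superscripts. The map $\psi\mapsto\nabla\rho_h*\bar\psi$ annihilates constants, and by Young's inequality its norm on $L^2(\D)$ is $\lesssim h^{-1}$. So the variance of any Wiener integral against $\mathcal W^h$ is at most $Ch^{-2}$ times that of the same integral against $W$. The proof of Lemma \ref{noise} uses only Brownian scaling and a bound on such variances. It therefore gives
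\[
\E\|Z\|_\infty^p\le C_p\,h^{-p}\eps^{p(\sigma-\frac12)}\le C_p'\,\eps^{p(\kappa+\delta)}.
\]
With $\eta=\eps^\kappa$, the event $\Omega_\eps=\{\|Z\|_\infty\le\eta\}$ thus has probability at least $1-C_p'\eps^{p\delta}$. The case $p=2$ shows that $0\le c\lesssim\eta$.

The only other change in Section \ref{s41} is that $G$ gains the term $-3cu$. On $\Omega_\eps$,
\[
|cu|\lesssim\eta+|R|,\qquad |cuY|\lesssim\eta\big(|Y|+Y^2\big)\lesssim\eta|Y|+|Y|^3.
\]
Hence \eqref{G1} and \eqref{G2} hold with a larger $L$. Lemma \ref{stab} and the final step apply as before.
\end{proof}

\begin{remark}
This contains \cite[Theorem 5.6]{BYZ}, where $\gamma>13$ and $\sigma>\frac\gamma3+\frac{13}3+\theta+2\delta$. These hypotheses give $\kappa>\frac\gamma3+\frac{10}3>7$ and $2(\kappa-2)>\kappa>\sigma-1-2\delta-\theta$, so \eqref{bounds} implies the three bounds stated there. The condition for convergence improves from $\sigma>\frac{26}3+\theta$ to $\sigma>\frac{15}2+\frac\theta2$.
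\end{remark}

\begin{thebibliography}{ABNP21}

\bibitem[ABC94]{ABC} N.~D. Alikakos, P.~W. Bates and X.~Chen. Convergence of the Cahn-Hilliard equation to the Hele-Shaw model. \emph{Arch. Rational Mech. Anal.} 128 (1994), 165--205.

\bibitem[ABK18]{ABK} D.~C. Antonopoulou, D.~Bl\"omker and G.~D. Karali. The sharp interface limit for the stochastic Cahn-Hilliard equation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018), 280--298.

\bibitem[ABNP21]{ABNP} D.~Antonopoulou, \v{L}.~Ba\v{n}as, R.~N\"urnberg and A.~Prohl. Numerical approximation of the stochastic Cahn-Hilliard equation near the sharp interface limit. \emph{Numer. Math.} 147 (2021), 505--551.

\bibitem[AF93]{AF} N.~D. Alikakos and G.~Fusco. The spectrum of the Cahn-Hilliard operator for generic interface in higher space dimensions. \emph{Indiana Univ. Math. J.} 42 (1993), 637--674.

\bibitem[BM10]{BaMu} S.~Bartels and R.~M\"uller. A posteriori error controlled local resolution of evolving interfaces for generalized Cahn-Hilliard equations. \emph{Interfaces Free Bound.} 12 (2010), 45--73.

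\bibitem[BM24a]{BM} \v{L}.~Ba\v{n}as and J.~D. Mukam. Improved estimates for the sharp interface limit of the stochastic Cahn-Hilliard equation with space-time white noise. \emph{Interfaces Free Bound.} 26 (2024), 563--586. Numbering as in arXiv:2304.14785.

\bibitem[BM24b]{BMnum} \v{L}.~Ba\v{n}as and J.~D. Mukam. Numerical approximation of the stochastic Cahn-Hilliard equation with space-time white noise near the sharp interface limit. arXiv:2401.12832.

\bibitem[BYZ23]{BYZ} \v{L}.~Ba\v{n}as, H.~Yang and R.~Zhu. Sharp interface limit of stochastic Cahn-Hilliard equation with singular noise. \emph{Potential Anal.} 59 (2023), 497--518. Numbering as in arXiv:1905.07216.

\bibitem[Che94]{Chen} X.~Chen. Spectrum for the Allen-Cahn, Cahn-Hilliard, and phase-field equations for generic interfaces. \emph{Comm. Partial Differential Equations} 19 (1994), 1371--1395.

\bibitem[DPD96]{DPD} G.~Da Prato and A.~Debussche. Stochastic Cahn-Hilliard equation. \emph{Nonlinear Anal.} 26 (1996), 241--263.

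\bibitem[FP04]{FP} X.~Feng and A.~Prohl. Error analysis of a mixed finite element method for the Cahn-Hilliard equation. \emph{Numer. Math.} 99 (2004), 47--84.

\bibitem[KNS04]{KNS} D.~Kessler, R.~H. Nochetto and A.~Schmidt. A posteriori error control for the Allen-Cahn problem: circumventing Gronwall's inequality. \emph{M2AN Math. Model. Numer. Anal.} 38 (2004), 129--142.

\bibitem[RY99]{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem[YZ19]{YZ} H.~Yang and R.~Zhu. Weak solutions to the sharp interface limit of stochastic Cahn-Hilliard equations. arXiv:1905.09182.

\end{thebibliography}

\end{document}
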